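\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{condition}[equation]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\capacity}{\operatorname{cap}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Wiener test beyond the Dini condition]
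{The Wiener test for elliptic equations in non-divergence form with continuous coefficients: Beyond the Dini condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wiener's test can fail for a non-divergence form elliptic operator whose coefficients are continuous but not Dini continuous. This paper determines the test that replaces it.
In every dimension $d\ge2$, a boundary point of a bounded open set is regular for all operators with continuous (or VMO) coefficients if and only if a Wiener series of Hausdorff contents of some dimension $s>d-2$ diverges. Equivalently, the point is regular for the $p$-Laplacian for some $p<2$.
For a prescribed modulus of continuity satisfying a growth condition, we characterize by explicit capacities the points that are regular for all operators with that modulus, and those that are regular for at least one. The growth condition is necessary for the first of these characterizations.
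\end{abstract}
\maketitle

%------------------------------------------------------------------------------%
\section{Introduction}
%------------------------------------------------------------------------------%

This article concerns the regularity of boundary points for non-divergence form equations when no Dini condition is imposed on the coefficients. In $\bR^d$, $d\ge2$, let
\[
Lu=\sum_{i,j=1}^d a^{ij}D_{ij}u,
\]
where $\bA=(a^{ij})$ is symmetric, uniformly elliptic, and either uniformly continuous or, more generally, of vanishing mean oscillation (VMO).
A boundary point $x_0$ of a bounded open set $\Omega$ is regular for $L$ if, for all continuous data, the Perron solution of the Dirichlet problem attains its boundary value at $x_0$.

Wiener \cite{Wiener} characterized the regular points of the Laplacian by the divergence of a series of capacities. By the theorem of Littman, Stampacchia, and Weinberger \cite{LSW63}, the same test serves all uniformly elliptic operators in divergence form.
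In non-divergence form, this was proved by Oleinik \cite{Oleinik} for smooth coefficients, by Herv\'e \cite{Herve} for H\"older continuous coefficients, and by Krylov \cite{Krylov67} for Dini continuous coefficients; see also Alkhutov \cite{Alkhutov}.
Dong, Kim, and Kim reached coefficients of Dini mean oscillation, in \cite{DKK25} for $d\ge3$ and in \cite{DKK2d} for $d=2$. Parabolic equations with such coefficients are studied in \cite{JKL26}.

Continuity alone is not enough. Miller \cite{Miller} found an operator with continuous coefficients and a point that is regular for it but not for the Laplacian.
Krylov and Yastrzhembskiy \cite{KY17} gave examples in the opposite direction for $d\ge3$; their paper also discusses earlier constructions of Landis and Novruzov. These examples rely on rotational symmetry.
For general sets, Landis \cite{Landis} obtained sufficient conditions for regularity in terms of Riesz capacities. Bauman \cite{Bauman85} proved a necessary and sufficient test for each operator with continuous coefficients, but its capacity is defined through the operator itself.
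These results leave open the geometric question: at which boundary points is the Dirichlet problem solvable for \emph{every} equation with continuous coefficients, or with a given modulus of continuity?

We answer the question for continuous and VMO coefficients in Theorem \ref{thmA}.
Theorem \ref{thmB} treats a prescribed modulus $\omega$, and also characterizes the points that are regular for at least one operator with this modulus.
It assumes a growth condition on $\omega$, which is shown to be sharp in Theorem \ref{thmC}.
When $\omega$ is a Dini modulus, both tests in Theorem \ref{thmB} reduce to Wiener's.

The main new point is necessity. Given an arbitrary open set that fails the test, we must produce an operator, with the prescribed modulus, for which the point is irregular.
We do so by prescribing a positive solution $W$ of the adjoint equation $D_{ij}(a^{ij}W)=0$ and solving for the coefficients.
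Proposition \ref{prop_realize} shows that this is possible when $\log W$ is a sum of functions whose gradients are small in a Morrey norm. Proposition \ref{prop_design} constructs such a $W$ which is small, or large, wherever given measures are concentrated.
The converse implications are closer to known results. In particular, the implication (c)$\Rightarrow$(a) in Theorem \ref{thmA} is essentially due to Landis, and the kernels in \eqref{eq_PN} are those of the classical radial barriers; cf.\ \cite{GS56, Krylov67}.

We do not consider lower-order terms. For moduli that violate the growth condition, such as $1/\log(e/r)$ when $d\ge3$, we prove only one implication in each test.

The paper proceeds as follows. Section \ref{sec_main} states the results. Section \ref{sec_pre} contains the hypotheses and estimates for adjoint solutions, and Section \ref{sec_pot} the estimates for potentials. The operators are constructed in Section \ref{sec_con}, and the theorems are proved in Section \ref{sec_wie}.

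%------------------------------------------------------------------------------%
\section{Main results}\label{sec_main}
%------------------------------------------------------------------------------%

Throughout, $\Omega\subset\bR^d$ is a bounded open set, $d\ge2$, and $x_0\in\partial\Omega$. We translate so that $x_0=0$, and write
\[
B_r=B_r(0),\qquad r_k=2^{-k},\qquad E_k=\overline B_{r_k}\setminus\Omega .
\]
All operators are symmetric and uniformly elliptic, with no restriction on the ellipticity constant.
The Hausdorff content $\mathcal H^s_\infty(E)$ is the infimum of $\sum t_i^s$ over all covers of $E$ by open balls of radii $t_i$.

\begin{theorem}\label{thmA}
The following are equivalent.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item $x_0$ is regular for every operator $L$ with uniformly continuous coefficients.
\item $x_0$ is regular for every operator $L$ with VMO coefficients.
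\item For some $s>d-2$,
\[
\sum_{k=1}^\infty 2^{ks}\,\mathcal H^s_\infty(E_k)=\infty .
\]
\item For some $p\in(1,2)$, $x_0$ is regular for the equation $\dv(\abs{Du}^{p-2}Du)=0$.
\end{enumerate}
\end{theorem}

Thus the Dirichlet problem has a solution in $C(\overline\Omega)$ for all such operators and all continuous data if and only if (c) holds at every boundary point.

Next, let $\omega$ be a \emph{modulus}, by which we mean a nondecreasing function $\omega:(0,1]\to(0,\infty)$ with $\omega(0+)=0$ and $\omega(r)\le C\omega(r^2)$. Set
\[
\Phi(s,r)=\int_s^r\frac{\omega(t)}{t}\,dt,\qquad
\omega_{\bA}(r)=\sup_{x\in\bR^d}\fint_{B_r(x)}\abs{\bA-\bar\bA_{x,r}},
\]
where $\bar g_{x,r}$ denotes the average of $g$ over $B_r(x)$. We write
\begin{align*}
L\in\cC_\omega&\quad\text{if}\quad \abs{\bA(x)-\bA(y)}\le C\omega(\abs{x-y})\ \text{ for }0<\abs{x-y}\le1,\\
L\in\cO_\omega&\quad\text{if}\quad \omega_{\bA}(r)\le C\omega(r)\ \text{ for }0<r\le1,
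\end{align*}
with $C$ depending on $L$. Clearly $\cC_\omega\subset\cO_\omega$.

For $N\in\bR$, $0<r\le1/4$, and a finite nonnegative Borel measure $\mu$ on $\overline B_r$, of total mass $\abs\mu$, define
\begin{equation}\label{eq_PN}
P^N_r\mu(x)=\int_0^{4r}\Big(\frac rs\Big)^{d-2}e^{N\Phi(s,4r)}\,\mu(B_s(x))\,\frac{ds}s .
\end{equation}
The corresponding capacity of a compact set $F\subset\overline B_r$, and the Wiener series, are
\[
\capacity_N(F,r)=\sup\big\{\abs\mu:\ \supp\mu\subset F,\ P_r^N\mu\le1\text{ in }\bR^d\big\},\qquad
\cS_N=\sum_{k=2}^\infty\capacity_N(E_k,r_k).
\]
These quantities are nonincreasing in $N$, and $\cS_0=\infty$ is the classical Wiener test.

\begin{theorem}\label{thmB}
Let $\omega$ be a modulus satisfying Condition \ref{cond2} below.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item $x_0$ is regular for every $L\in\cC_\omega$ if and only if $\cS_N=\infty$ for every $N\in\bR$.
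\item $x_0$ is regular for some $L\in\cC_\omega$ if and only if $\cS_N=\infty$ for some $N\in\bR$.
\end{enumerate}
Both statements remain true with $\cO_\omega$ in place of $\cC_\omega$.
\end{theorem}

\begin{theorem}\label{thmC}
Let $\omega$ be a modulus that violates Condition \ref{cond2}. Then there is a bounded domain $\Omega$ with $0\in\partial\Omega$ such that $0$ is regular for every $L\in\cO_\omega$, although $\cS_1<\infty$.
\end{theorem}

%------------------------------------------------------------------------------%
\section{Preliminary}\label{sec_pre}
%------------------------------------------------------------------------------%

We sum over repeated indices. We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ for two-sided bounds. The constants never depend on the points and scales under consideration.

\begin{condition}\label{cond1}
The matrix $\bA$ is symmetric and measurable on $\bR^d$, its eigenvalues lie in $[\lambda,\lambda^{-1}]$ for some $\lambda\in(0,1]$, and $\omega_{\bA}(0+)=0$.
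\end{condition}

\begin{condition}\label{cond2}
There is a constant $C$ such that, for $0<r<1$,
\[
\int_r^1\frac{\omega(t)}t\,dt\le C\left(1+\int_{r^*}^r\frac{\omega(t)}t\,dt\right),
\quad\text{where}\quad
r^*=\begin{cases}r^2&\text{if }d\ge3,\\ e^{-1/r}&\text{if }d=2.\end{cases}
\]
\end{condition}

Condition \ref{cond1} is always in force, while Condition \ref{cond2} is assumed only where stated.
The latter holds for every Dini modulus. It holds for $\log^{-\gamma}(e/r)$, $\gamma>0$, except when $d\ge3$ and $\gamma=1$. In the plane it also holds for moduli comparable to $1/(\log\frac1r\,\log\log\frac1r)$ near zero.

If $D$ is a smooth bounded open set, $g\in L^\infty(D)$, and $f\in C(\partial D)$, then the problem $Lu=-g$ in $D$, $u=f$ on $\partial D$, has a unique solution that belongs to $W^{2,p}_{\rm loc}(D)\cap C(\overline D)$ for all $p<\infty$; see \cite{CFL93, Krylov21}. Solutions and supersolutions are understood in this class.
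We use the Aleksandrov maximum principle and the Harnack and weak Harnack inequalities of Krylov and Safonov \cite[Chapter 9]{GT}.
The \emph{replacement} of a continuous function $v$ in a ball $B$ is the solution of $LH=0$ in $B$ with $H=v$ on $\partial B$.

Fix smooth open sets $\Omega_n\Subset\Omega_{n+1}$ with union $\Omega$. For $f\in C(\bR^d)$, the solutions of
\begin{equation}\label{eq_un}
Lu_n=0\ \text{ in }\Omega_n,\qquad u_n=f\ \text{ on }\partial\Omega_n
\end{equation}
converge to the Perron solution $H_f$. This is Wiener's construction: the convergence is monotone when $f$ is a subsolution, and differences of subsolutions are dense in $C(\overline\Omega)$.
The point $0$ is regular if $H_f(x)\to f(0)$ as $\Omega\ni x\to0$, for every $f$.

\subsection*{Moduli}
Iterating $\omega(r)\le C\omega(r^2)$ gives $\omega(r)\lesssim(1+\log(r/s))^{C}\omega(s)$ for $s\le r$. Hence
\begin{equation}\label{eq_slow}
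\omega(r)\lesssim(r/s)^{1/4}\omega(s),\qquad 0<s\le r\le1 .
\end{equation}
We write $\omega_l=\omega(r_l)$. This sequence is nonincreasing, and $\omega_{2l}\simeq\omega_l$.

\begin{lemma}\label{lem_major}
Every bounded function $\vartheta\ge0$ on $(0,1]$ with $\vartheta(0+)=0$ is majorized by a modulus satisfying Condition \ref{cond2}.
\end{lemma}
\begin{proof}
Put
\[
\omega(r)=\sup_{0<t\le1}\,(\vartheta(t)+t)\min\bigg\{1,\Big(\frac{\log(e/t)}{\log(e/r)}\Big)^{1/2}\bigg\}.
\]
Then $\omega\ge\vartheta$, $\omega$ is nondecreasing, $\omega(0+)=0$, and $\omega(r)\log^{1/2}(e/r)$ is nonincreasing.
The last property gives $\omega(r)\le\sqrt2\,\omega(r^2)$ and $\Phi(r,1)\le2\omega(r)\log(e/r)\lesssim1+\Phi(r^2,r)$. Finally, $r^*\le r^2$.
\end{proof}

Condition \ref{cond2} enters the proof of Theorem \ref{thmB} only through the next lemma.

\begin{lemma}\label{lem_count}
Assume Condition \ref{cond2} and let $C_1\ge1$. There are $c_1\in(0,1)$ and $C_2$ with the following property. If $k\ge1$, $t\ge0$, and $J\subset\{k,\dots,k+t\}$ has at most
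\[
m=\Big\lceil\frac{d-2}{d-1}\,t+C_1\log(2+t)\Big\rceil
\]
elements, then $\sum_{l\in J}\omega_l\le(1-c_1)\sum_{l=k}^{k+t}\omega_l+C_2$.
\end{lemma}
\begin{proof}
We may assume that $t$ is large. By monotonicity, it suffices to prove
\[
\sum_{k\le l<k+m}\omega_l\lesssim1+R,\qquad R:=\sum_{k+m\le l\le k+t}\omega_l .
\]

Let $d\ge3$ and $j=k+t$. Then $m\le(1-1/d)t$, so $R\gtrsim t\omega_j$. Condition \ref{cond2} at $r_j$ gives $\sum_{l=1}^j\omega_l\lesssim1+j\omega_j$. Therefore
\[
\sum_{l=k}^j\omega_l\le\frac{t+1}j\sum_{l=1}^j\omega_l\lesssim1+t\omega_j\lesssim1+R .
\]

Let $d=2$, $p=\lfloor\frac12\log_2t\rfloor$, and $q=\max(k,p)$. Then $p\le m\lesssim p$ and $2m\le t$. Since $\omega_l\simeq\omega_q$ for $q\le l\le k+2m$, we have $\sum_{q\le l<k+m}\omega_l\le m\omega_q\lesssim R$.
This settles the case $k\ge p$. If $k<p$, we also apply Condition \ref{cond2} at $r_p$. As $r_p^*\ge r_t$, it gives $\sum_{l=1}^p\omega_l\lesssim1+\sum_{l=p}^t\omega_l\lesssim1+R$.
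\end{proof}

\subsection*{Supersolutions and adjoint weights}

\begin{lemma}\label{lem_rep}
Let $v\ge0$ and $Lv\le0$ in $B_R(z)$. Let $B_\rho(x)\subset B_{3R/4}(z)$ with $\rho\ge R/8$, and let $H$ be the replacement of $v$ in $B_\rho(x)$. Then
\[
H(x)\le C(d,\lambda)\min_{\overline B_{3R/4}(z)}v .
\]
\end{lemma}
\begin{proof}
By comparison and the Harnack inequality, $v\ge H\gtrsim H(x)$ in $B_{\rho/2}(x)$. Now apply the weak Harnack inequality to $v$.
\end{proof}

\begin{definition}
An \emph{adjoint weight} for $L$ is a function $W\ge0$, $W\not\equiv0$, that belongs to $L^q_{\rm loc}(\bR^d)$ for some $q>1$ and satisfies $\int WL\varphi=0$ for all $\varphi\in C_c^\infty(\bR^d)$. We write $W(B)=\int_BW$.
\end{definition}

By approximation, the identity extends to compactly supported $\varphi$ that lie in $W^{2,p}$ for all $p<\infty$.
The estimates in the next lemma go back to Bauman \cite{Bauman84} and Fabes and Stroock \cite{FS84}; see also \cite{Esc00}. We include a direct proof.

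\begin{lemma}\label{lem_adj}
Adjoint weights exist. Each of them has the following properties, with constants depending only on $d$ and $\lambda$.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item $0<W(B_{2s}(z))\lesssim W(B_s(z))$.
\item Let $g\ge0$ be bounded and vanish outside $B_s(z)$. If $Lv=-g$ in $B_{2s}(z)$ and $v=0$ on $\partial B_{2s}(z)$, then
\[
\min_{\overline B_{3s/2}(z)}v\simeq\frac{s^2}{W(B_s(z))}\int gW .
\]
\item $\big(\fint_{B_s(z)}W^{d/(d-1)}\big)^{(d-1)/d}\lesssim\bar W_{z,s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n$ large, $\varphi=(1-\abs x^2)_+^n$ satisfies $L\varphi\ge0$ outside $B_{1/4}$, $L\varphi\ge c$ in $B_{1/2}\setminus B_{1/4}$, and $L\varphi\ge-C$. Testing with translates and dilates of $\varphi$ gives (a).

For (b), let $z=0$, $s=1$, and $g\not\equiv0$. The minimum $m$ in (b) is positive and is attained on $\partial B_{3/2}$.
Choose a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[m/4,\infty)$. Note that $L\chi(\psi)\ge\chi'(\psi)L\psi$.
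The function $\psi=v-m(5-\abs x^2)/10$ is negative near $\partial B_2$ and is at least $m/2$ in $B_1$. Hence
\[
0=\int_{B_2}WL\chi(\psi)\ge\int_{B_2}W\chi'(\psi)\Big(-g+\frac m5\tr\bA\Big)\ge-\int gW+cm\,W(B_1).
\]

For the reverse bound, the Harnack inequality gives $v\le C_0m$ in $B_{3/2}\setminus B_{5/4}$. Take a smooth $\zeta$ with $\zeta=C_0m$ in $B_{3/2}$, $\zeta=-m$ outside $B_{7/4}$, and $\abs{D^2\zeta}\lesssim m$.
Put $\varphi=v$ in $B_{3/2}$ and $\varphi=v-\chi(v-\zeta)$ in $B_2\setminus B_{5/4}$; the two definitions agree on the overlap.
Then $\varphi$ is constant in $B_2\setminus B_{7/4}$, and $L\varphi\le-g+Cm$. Thus $\int gW\le Cm\,W(B_2)$, which proves (b).

Aleksandrov's estimate $m\lesssim\norm g_{L^d}$, together with (b) and duality, gives (c).
For smooth coefficients, adjoint weights exist \cite{Esc00}. In general, mollify $\bA$, normalize the corresponding weights by $W(B_1)=1$, and use (a) and (c) to take a weak limit in $L^{d/(d-1)}_{\rm loc}$.
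\end{proof}

The next proof is a Campanato-type iteration, of the kind used for adjoint solutions in \cite{DEK18}.

\begin{lemma}\label{lem_avg}
Let $L\in\cO_\omega$ and let $W$ be an adjoint weight. There is $N>0$ such that
\[
e^{-N\Phi(s,r)}\lesssim\bar W_{x,s}/\bar W_{x,r}\lesssim e^{N\Phi(s,r)},\qquad x\in\bR^d,\quad0<s\le r\le1 .
\]
\end{lemma}
\begin{proof}
Fix $x$ and a small $r$. Write $B=B_r(x)$, $(\bar a^{ij})=\bar\bA_{x,r}$, and
\[
\phi(r)=\frac1{\bar W_{x,r}}\fint_B\abs{W-\bar W_{x,r}}\le2 .
\]
The John--Nirenberg inequality gives $(\fint_B\abs{\bA-\bar\bA_{x,r}}^{2d})^{1/(2d)}\lesssim\omega(r)$. Let $q=2d/(2d-1)$ and solve
\[
\bar a^{ij}D_{ij}w=D_{ij}\big((\bar a^{ij}-a^{ij})W1_B\big),\qquad w\in L^q(\bR^d).
\]
By the Calder\'on--Zygmund estimate, H\"older's inequality, and Lemma \ref{lem_adj}(c), we have $\fint_B\abs w\lesssim\omega(r)\bar W_{x,r}$.

The function $h=W-w$ solves $\bar a^{ij}D_{ij}h=0$ in $B$. The mean value property on ellipsoids and Lemma \ref{lem_adj}(a) show that $h(x)\ge(c-C\omega(r))\bar W_{x,r}$. For $\kappa\le1/2$, the interior gradient estimate for $h-\bar W_{x,r}$ yields
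\[
\fint_{B_{\kappa r}(x)}\abs{W-h(x)}\le C\big(\kappa\phi(r)+\kappa^{-d}\omega(r)\big)\bar W_{x,r}.
\]
Thus, if $\kappa$ is small and $r\le\rho_0(\kappa)$, then $\bar W_{x,\kappa r}\ge\frac c2\bar W_{x,r}$, where $c$ does not depend on $\kappa$. We can therefore fix $\kappa$ so that
\[
\phi(\kappa r)\le\kappa^{1/2}\phi(r)+C\omega(r),\qquad r\le\rho_0 .
\]
Iteration and \eqref{eq_slow} give $\phi(r)\lesssim\omega(r)$, and so $\abs{\bar W_{x,r/2}/\bar W_{x,r}-1}\lesssim\omega(r)$. By doubling, the same bound holds for $\abs{\log(\bar W_{x,r/2}/\bar W_{x,r})}$. Summing over dyadic scales proves the lemma.
\end{proof}

%------------------------------------------------------------------------------%
\section{Relative Potential and Capacity}\label{sec_pot}
%------------------------------------------------------------------------------%

Let $W$ be an adjoint weight for $L$. For a measure $\mu$ on $\overline B_r$, define
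\[
P^W_r\mu(x)=\int_0^{4r}K_r(x,s)\,\mu(B_s(x))\,\frac{ds}s,\qquad
K_r(x,s)=\Big(\frac rs\Big)^{d-2}\frac{\bar W_{0,r}}{\bar W_{x,s}}=\frac{s^2\,W(B_r)}{r^2\,W(B_s(x))}.
\]
We denote by $P^W_{r,\epsilon}$ and $P^N_{r,\epsilon}$ the truncated potentials, in which the integration is over $(\epsilon,4r)$.
By doubling, $K_r(x,s)\simeq K_r(x,s')$ when $s\simeq s'$, and $K_r(x,r)\simeq1$ for $x\in\overline B_{2r}$.
If $L\in\cO_\omega$, then Lemma \ref{lem_avg} gives
\begin{equation}\label{eq_kernel}
\Big(\frac rs\Big)^{d-2}e^{-N\Phi(s,4r)}\lesssim K_r(x,s)\lesssim\Big(\frac rs\Big)^{d-2}e^{N\Phi(s,4r)},\qquad x\in\overline B_{2r},\quad s\le4r\le1 .
\end{equation}

The following lemma is an integrated form of the Green's function bounds in \cite{Bauman84, Esc00}. We prove it by telescoping over concentric balls, as is done for the Green's function in \cite{DKK2d}.

\begin{lemma}\label{lem_pot}
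Let $\mu$ be a measure on $\overline B_r$ and $0<\epsilon<r/4$. There is a supersolution $v\ge0$ in $B_{4r}$, vanishing on $\partial B_{4r}$, such that, with constants depending only on $d$ and $\lambda$:
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item $Lv=0$ outside the closed $\epsilon$-neighborhood of $\supp\mu$, and $\min_{\overline B_{3r}}v\simeq\abs\mu$;
\item $v\lesssim\sup_{\overline B_{2r}}P_r^W\mu$ in $B_{4r}$;
\item $v\gtrsim P^W_{r,\epsilon}\mu$ in $\overline B_{2r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put
\[
g(y)=\int\frac{1_{B_\epsilon(z)}(y)}{W(B_\epsilon(z))}\,d\mu(z),\qquad d\nu=gW\,dy .
\]
Then $g$ is bounded, and $\nu$ is obtained from $\mu$ by moving mass through distances less than $\epsilon$.
Let $Lv=-r^{-2}W(B_r)g$ in $B_{4r}$, with zero boundary values. Part (a) follows from Lemma \ref{lem_adj}(b).

Fix $x\in\overline B_{2r}$. Let $s_j=2^{-j}r$ and $T(s)=K_r(x,s)\nu(B_s(x))$, and let $H_j$ be the replacement of $v$ in $B_{s_j}(x)$. By continuity,
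\[
v(x)=H_0(x)+\sum_{j\ge0}(H_{j+1}-H_j)(x).
\]
Part (a) and Lemma \ref{lem_rep} give $H_0(x)\simeq\abs\mu$.

The function $H_{j+1}-H_j$ is the replacement in $B_{s_{j+1}}(x)$ of $v-H_j$. The latter solves the same equation as $v$ in $B_{s_j}(x)$, with zero boundary values.
Restricting the source to $B_{s_{j+1}}(x)$ decreases this solution, so Lemma \ref{lem_adj}(b) gives $(H_{j+1}-H_j)(x)\gtrsim T(s_{j+1})$.
Extending the source by zero and solving in $B_{2s_j}(x)$ increases it, so Lemmas \ref{lem_rep} and \ref{lem_adj}(b) give $(H_{j+1}-H_j)(x)\lesssim T(s_j)$.
Since $T(s_0)\lesssim\abs\mu$, we obtain
\begin{equation}\label{eq_tele}
v(x)\simeq\abs\mu+\sum_{j\ge1}T(s_j).
\end{equation}

For $s\ge\epsilon$, we have $\nu(B_s(x))\le\mu(B_{2s}(x))$ and $\mu(B_s(x))\le\nu(B_{2s}(x))$. For $s<\epsilon$, doubling gives
\[
T(s)\lesssim(s/\epsilon)^2K_r(x,\epsilon)\,\mu(B_{2\epsilon}(x)).
\]
Finally, the part of the integral $P^W_r\mu(x)$ over $(r/4,4r)$ is comparable to $\abs\mu$. Thus \eqref{eq_tele} implies
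\[
P^W_{r,\epsilon}\mu(x)\lesssim v(x)\lesssim P^W_r\mu(x).
\]
This proves (c). Together with the maximum principle in $B_{4r}\setminus\overline B_{2r}$, it proves (b).
\end{proof}

We also need the standard dual description of capacity.

\begin{lemma}\label{lem_dual}
Let $F\subset\overline B_r$ be compact and nonempty, and let $\gamma>\capacity_N(F,r)$. There are $\epsilon\in(0,r/4)$ and a measure $\mu$ on $\overline B_r$ such that $\abs\mu=\gamma$ and $P^N_{r,\epsilon}\mu\ge1$ on $F$.
\end{lemma}
\begin{proof}
The operator $P^N_{r,\epsilon}$ has a continuous kernel, which is a nonincreasing function of $\abs{x-y}$. By the minimax theorem,
\[
V_\epsilon:=\min_\nu\max_{\overline B_r}P^N_{r,\epsilon}\nu=\max_\mu\min_FP^N_{r,\epsilon}\mu,
\]
where $\nu$ and $\mu$ range over the probability measures on $F$ and on $\overline B_r$, respectively.
Suppose that $V_\epsilon<1/\gamma$ for all $\epsilon$. As the kernels increase when $\epsilon\downarrow0$, a weak limit $\nu$ of minimizers satisfies $P^N_r\nu\le1/\gamma$ in $\overline B_r$.
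The bound extends to $\bR^d$, because projection onto $\overline B_r$ does not increase distances. Then $\capacity_N(F,r)\ge\gamma$, a contradiction.
\end{proof}

%------------------------------------------------------------------------------%
\section{Operators with prescribed adjoint weights}\label{sec_con}
%------------------------------------------------------------------------------%

For a function $g$ on $\bR^d$, let
\[
[g]=\sup_{x,\,r}\ r^{1-d}\int_{B_r(x)}\abs g .
\]
The inequality of Meyers and Ziemer \cite{MZ77} states that
\begin{equation}\label{eq_MZ}
\int\abs{\psi g}\le C_d\,[g]\int\abs{D\psi},\qquad\psi\in C_c^\infty(\bR^d).
\end{equation}
Duality turns inequalities of this type into bounded solutions of the divergence equation; see \cite{BB03, PT08}. We use a weighted version of this idea.

\begin{proposition}\label{prop_realize}
There is $\epsilon_*=\epsilon_*(d)\in(0,1)$ with the following property. Let $f=\sum_{i\ge1}f_i$ in $L^1_{\rm loc}(\bR^d)$, where $f_i\in C_c^\infty(\bR^d)$. Suppose that
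\begin{equation}\label{eq_fi}
[Df_i]+\ell_i\norm{Df_i}_{L^\infty}+\ell_i^2\norm{D^2f_i}_{L^\infty}\le\epsilon_i,
\end{equation}
where $\ell_1\ge\ell_2\ge\dots>0$, $\epsilon_i>0$, and $\sum\epsilon_i\le\epsilon_*$. Then $W=e^f$ is an adjoint weight for an operator whose symmetric coefficient matrix satisfies
\begin{equation}\label{eq_modA}
\abs{\bA-\mathbf I}\le\frac12,\qquad
\abs{\bA(x)-\bA(y)}\le C(d)\sum_i\epsilon_i\min\Big(1,\frac{\abs{x-y}}{\ell_i}\Big).
\end{equation}
Moreover, $\bar W_{x,s}\simeq\exp\bar f_{x,s}$ for all $x$ and $s$.
\end{proposition}
\begin{proof}
Let $W_0=1$ and $W_i=\exp(f_1+\dots+f_i)$. No sum over the index $i$ is implied in this proof.

\medskip\noindent
\textbf{Step 1: A weighted inequality.}
Put $g=\epsilon_i^{-1}\abs{Df_i}+\epsilon_*^{-1}\sum_{j\le i}\abs{Df_j}$. Then $[g]\le2$ and $\abs{DW_i}\le\epsilon_*gW_i$. For $\varphi\in C_c^\infty$, we apply \eqref{eq_MZ} to $\psi=\varphi W_i$ and get
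\[
\int\abs\varphi gW_i\le2C_d\int\abs{D\varphi}W_i+2C_d\epsilon_*\int\abs\varphi gW_i .
\]
If $4C_d\epsilon_*\le1$, the last term can be absorbed. Hence
\begin{equation}\label{eq_wMZ}
\int\abs\varphi\,\abs{Df_i}\,W_i\le4C_d\,\epsilon_i\int\abs{D\varphi}\,W_i .
\end{equation}

\medskip\noindent
\textbf{Step 2: Divergence-free fields.}
Let $a_0$ be a constant unit vector. We construct smooth vector fields $a_i$ such that
\begin{equation}\label{eq_ai}
\dv(W_ia_i)=0,\qquad\abs{a_i-a_{i-1}}+\ell_i\abs{Da_i-Da_{i-1}}\le C_*\epsilon_i .
\end{equation}
Here $C_*=C_*(d)$ is determined below, and we require $C_*\epsilon_*\le1$. Suppose that $a_0,\dots,a_{i-1}$ have been found. Then $\abs{a_{i-1}}\le2$ and $\ell_i\abs{Da_{i-1}}\le1$. Also $\ell_i\abs{D\log W_i}\le1$. Therefore
\[
h:=\dv(W_ia_{i-1})=W_i\,a_{i-1}\cdot Df_i
\]
satisfies $\abs h+\ell_i\abs{Dh}\le C(d)\epsilon_iW_i/\ell_i$.

By \eqref{eq_wMZ}, the map $W_iD\varphi\mapsto-\int h\varphi$ is a linear functional of norm at most $8C_d\epsilon_i$ on a subspace of $L^1(\bR^d;\bR^d)$. The Hahn--Banach theorem gives a measurable field $b$ with
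\[
\dv b=h,\qquad\abs b\le8C_d\,\epsilon_iW_i .
\]
To make it smooth, let $\eta$ be a standard mollifier supported in $B_{\ell_i}$, and set
\[
\tilde b(x)=(b*\eta)(x)+\int\!\!\int_0^1y\,h(x-\tau y)\,\eta(y)\,d\tau\,dy .
\]
The two terms have divergences $h*\eta$ and $h-h*\eta$, so $\dv\tilde b=h$.
Since $W_i(y)\simeq W_i(x)$ for $\abs{x-y}\le\ell_i$, we have $\abs{\tilde b}+\ell_i\abs{D\tilde b}\le C(d)\epsilon_iW_i$.
Thus $a_i=a_{i-1}-\tilde b/W_i$ satisfies \eqref{eq_ai}, with $C_*$ depending only on $d$.

\medskip\noindent
\textbf{Step 3: The limit.}
By Poincar\'e's inequality, $\log W_i$ and $f$ have BMO seminorm at most $C(d)\epsilon_*$. Let $\epsilon_*$ be small. Then the John--Nirenberg inequality shows that $(W_i)$ is bounded in $L^2_{\rm loc}$, and, with Jensen's inequality, that $\bar W_{x,s}\simeq\exp\bar f_{x,s}$.
As $W_i\to W$ locally in measure, we get $W\in L^2_{\rm loc}$ and $W_i\to W$ in $L^1_{\rm loc}$.

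The fields $a_i$ converge uniformly to a field $a$ with $\dv(Wa)=0$. Letting $a_0$ run through the coordinate vectors, we obtain the columns of a matrix $(\tilde a^{jl})$ with $D_j(W\tilde a^{jl})=0$ for each $l$.
Its symmetric part $\bA$ satisfies $D_{jl}(Wa^{jl})=0$. The bounds \eqref{eq_modA} follow from \eqref{eq_ai} if $\epsilon_*$ is small.
\end{proof}

\begin{remark}
For every $f\in W^{1,d}(\bR^d)$, the function $e^f$ is an adjoint weight for an operator with uniformly continuous coefficients.
Indeed, write $f=f_0+\sum_{i\ge1}f_i$ with $f_i\in C_c^\infty$ and $\sum_{i\ge1}\norm{Df_i}_{L^d}$ small. Apply the proposition to $f-f_0$ with sufficiently small $\ell_i$, and multiply $\bA$ by $e^{-f_0}$.
\end{remark}

We now adapt the weight to a sequence of measures. Let $N\ge1$, and let $\mu_k$, $k\ge2$, be measures on $\overline B_{r_k}$ with $\abs{\mu_k}\le m_*$ for some constant $m_*>0$.
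A pair $(x,s)\in\overline B_{2r_k}\times(0,4r_k)$ is called \emph{$k$-heavy} if
\begin{equation}\label{eq_heavy}
\Big(\frac{r_k}s\Big)^{d-2}e^{N\Phi(s,4r_k)}\mu_k(B_s(x))>\frac1{2(1+\log(4r_k/s))^2}.
\end{equation}
For each $x$, the radii $s$ for which $(x,s)$ is not $k$-heavy contribute at most $1/2$ to $P^N_{r_k}\mu_k(x)$.

\begin{proposition}\label{prop_design}
Assume Condition \ref{cond2}. There are $k_0$ and operators $L^\pm\in\cC_\omega$, with adjoint weights $W^\pm$, such that the following holds for $k\ge k_0$.
For all $(x,s)\in\overline B_{2r_k}\times(0,4r_k)$,
\begin{equation}\label{eq_all}
\bar W^+_{x,s}\gtrsim\bar W^+_{0,r_k}.
\end{equation}
For all $k$-heavy pairs $(x,s)$,
\begin{equation}\label{eq_gain}
\bar W^+_{x,s}\gtrsim e^{N\Phi(s,4r_k)}\,\bar W^+_{0,r_k},\qquad
\bar W^-_{x,s}\lesssim e^{-N\Phi(s,4r_k)}\,\bar W^-_{0,r_k}.
\end{equation}
\end{proposition}
\begin{proof}
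The integer $k_0$ will be chosen large. The constants in Steps 1 and 2 do not depend on it.

\medskip\noindent
\textbf{Step 1: A sparse family of cubes.}
We use half-open dyadic cubes $Q$, with side length $\ell(Q)$. A cube is \emph{central} if the origin is one of its vertices.
The central cubes of side $r_i$ form $Z_i=[-r_i,r_i)^d$, and the shell $S_i=Z_{i-1}\setminus Z_i$ is a union of fewer than $4^d$ cubes of side $r_i$.
For $i\ge k_0$ and $Q\subset S_i$, define
\[
\nu_i=\frac1{2m_*}\sum_{k=k_0}^i\frac{\mu_k}{(1+i-k)^2},\qquad
\theta(Q)=\Big(\frac{r_i}{\ell(Q)}\Big)^{d-1}\nu_i(Q).
\]
We say that $Q$ is \emph{selected with index} $n\ge1$ if it is maximal among the dyadic cubes in $S_i$ with $\theta>2^{n(d-1)}$.
The cubes of side $r_i$ have $\theta\le1$, and $\theta$ grows by a factor of at most $2^{d-1}$ from a cube to its child. Hence no cube is selected with two different indices.

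Let $\cG$ consist of all selected cubes and all central cubes of side at most $r_{k_0}$. We claim that, for every dyadic cube $R$,
\begin{equation}\label{eq_pack}
\sum_{Q\in\cG,\ Q\subset R}\ell(Q)^{d-1}\le C(d)\,\ell(R)^{d-1}.
\end{equation}
Suppose first that $R\subset S_i$. If $Q\subsetneq R$ is selected with index $n$, then $\theta(R)\le2^{n(d-1)}$.
The cubes of a given index $n$ are disjoint, so they contribute at most
\[
2^{-n(d-1)}r_i^{d-1}\nu_i(R)=2^{-n(d-1)}\theta(R)\,\ell(R)^{d-1}.
\]
Summing over the admissible $n$ and adding $R$ itself gives at most $3\ell(R)^{d-1}$. For a central cube $R$, we sum this bound over the shells and add the central cubes. This proves \eqref{eq_pack}.

Choose $\varphi_Q\in C_c^\infty(4Q)$ with $0\le\varphi_Q\le1$, $\varphi_Q=1$ on $3Q$, and $\abs{D^n\varphi_Q}\lesssim\ell(Q)^{-n}$ for $n=1,2$. Set
\[
G_k(x,s)=\sum_{Q\in\cG,\ s\le\ell(Q)\le r_k}\omega(\ell(Q))\,\varphi_Q(x)\ge0 .
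\]

\medskip\noindent
\textbf{Step 2: Heavy pairs lie in many cubes.}
We show that, if $k_0$ is large and $k\ge k_0$, then
\begin{equation}\label{eq_G}
G_k(x,s)\ge c_2\Phi(s,4r_k)-C\qquad\text{for every $k$-heavy pair }(x,s),
\end{equation}
where $c_2>0$. This is trivial for $s>r_k$. Otherwise, let $r_{j+1}<s\le r_j$, $t=j-k$, and $\Sigma=\sum_{l=k}^j\omega_l$, so that $\Phi(s,4r_k)\le\Sigma+C$.
By \eqref{eq_heavy}, some cube $Q_j$ of side $r_j$ that meets $B_s(x)$ satisfies
\[
\mu_k(Q_j)\gtrsim2^{-(d-2)t}(1+t)^{-2}e^{-N\Sigma}.
\]
For $k\le l\le j$, let $Q_l$ be its ancestor of side $r_l$. Then $\varphi_{Q_l}(x)=1$. Let $J$ be the set of those $l\in\{k,\dots,j\}$ for which $Q_l\notin\cG$.

If $Q_j$ is central, then $J$ is empty. Otherwise $Q_j\subset S_i$ for some $i\le j$, and $i\ge k$ because $\mu_k(Q_j)>0$. The cubes $Q_k,\dots,Q_{i-1}$ are central, and
\[
\theta(Q_j)\gtrsim2^{(d-1)(j-i)}\,2^{-(d-2)t}(1+t)^{-4}e^{-N\Sigma}.
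\]
For every $n\ge1$ with $2^{n(d-1)}<\theta(Q_j)$, one of $Q_i,\dots,Q_j$ is selected with index $n$. Counting these $n$, we find
\[
\#J\le\frac{d-2}{d-1}\,t+C_1\log(2+t)+2N\Sigma .
\]
We remove at most $2N\Sigma+1$ indices from $J$ and apply Lemma \ref{lem_count} to the rest. This gives
\[
\sum_{l\in J}\omega_l\le(1-c_1)\Sigma+C_2+\omega_{k_0}(2N\Sigma+1).
\]
If $4N\omega_{k_0}\le c_1$, then $G_k(x,s)\ge\Sigma-\sum_{l\in J}\omega_l\ge\frac12c_1\Sigma-C$. This is \eqref{eq_G} with $c_2=c_1/2$.

\medskip\noindent
\textbf{Step 3: The operators.}
Let $M=N/c_2$ and
\[
f=M\sum_{Q\in\cG}\omega(\ell(Q))\,\varphi_Q,\qquad W^\pm=e^{\pm f}.
\]
The series converges in $L^1$ by \eqref{eq_pack}. Split it as $\sum_{i\ge1}f_i$, where $f_i$ collects the finitely many cubes with
\[
2^{-i}\omega_{k_0}<\omega(\ell(Q))\le2^{1-i}\omega_{k_0}.
\]
Let $\ell_i$ be the smallest dyadic length with $\omega(\ell_i)>2^{-i}\omega_{k_0}$. Then $\ell_i$ is nonincreasing, and $\omega(\ell_i)\simeq2^{-i}\omega_{k_0}$ by \eqref{eq_slow}.

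The cubes $4Q$ of a given size have bounded overlap. In a ball $B_r(x)$, we use this for the cubes with $\ell(Q)>r$ and \eqref{eq_pack} for the others, and obtain
\[
\sum_{Q\in\cG}\int_{B_r(x)}\abs{D\varphi_Q}\lesssim r^{d-1}.
\]
Together with bounded overlap, this shows that $\pm f_i$ satisfies \eqref{eq_fi} with $\epsilon_i=CM2^{-i}\omega_{k_0}$.
We now fix $k_0$ so large that also $\sum\epsilon_i\le\epsilon_*$. Proposition \ref{prop_realize} provides operators $L^\pm$ with adjoint weights $W^\pm$.

To see that $L^\pm\in\cC_\omega$, let $\delta=\abs{x-y}\le1$ in \eqref{eq_modA}, and recall that $\epsilon_i\simeq M\omega(\ell_i)$.
The terms with $\ell_i\le\delta$ form a geometric series, whose sum is at most $C\omega(\delta)$.
By \eqref{eq_slow}, a term with $\ell_i>\delta$ is at most $C\omega(\delta)(\delta/\ell_i)^{3/4}$. Each dyadic length occurs a bounded number of times among the $\ell_i$, so these terms also add up to at most $C\omega(\delta)$.

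\medskip\noindent
\textbf{Step 4: Averages.}
Let $f^s$ be the part of $f$ that comes from cubes with $\ell(Q)\ge s$. Then $\abs{Df^s}\lesssim1/s$, and \eqref{eq_pack} gives $\fint_{B_s(x)}(f-f^s)\lesssim1$.
Hence $\bar f_{x,s}=f^s(x)+O(1)$, and $f^{r_k}(x)=f^{r_k}(0)+O(1)$ for $x\in\overline B_{2r_k}$. By the last assertion of Proposition \ref{prop_realize},
\[
\bar W^\pm_{x,s}\big/\bar W^\pm_{0,r_k}\simeq\exp\big(\pm MG_k(x,s)\big),\qquad x\in\overline B_{2r_k},\quad s<4r_k .
\]
Now \eqref{eq_all} follows from $G_k\ge0$, and \eqref{eq_gain} follows from \eqref{eq_G}.
\end{proof}

%------------------------------------------------------------------------------%
\section{Wiener test and applications}\label{sec_wie}
%------------------------------------------------------------------------------%

We begin with a test for a single operator. It is a version of Bauman's criterion \cite{Bauman85}, stated for VMO coefficients and in terms of measures.

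\begin{proposition}\label{prop_test}
Let $W$ be an adjoint weight for $L$, and let $\mu_k$ be measures on $\overline B_{r_k}$.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item Suppose that, for all large $k$, we have $\supp\mu_k\subset E_k$ and $P^W_{r_k}\mu_k\lesssim1$ in $\overline B_{2r_k}$. If $\sum\abs{\mu_k}=\infty$, then $0$ is regular.
\item Suppose that, for all large $k$, we have $P^W_{r_k,\epsilon_k}\mu_k\gtrsim1$ on $E_k$ for some $\epsilon_k\in(0,r_k/4)$. If $\sum\abs{\mu_k}<\infty$, then $0$ is irregular.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $f\in C(\bR^d)$ with $f(0)=0$, let $\delta>0$, and let $u_n$ solve \eqref{eq_un}. Take $k_1$ so large that the hypothesis holds for $k\ge k_1$ and $f\le\delta$ in $\overline B_{4r_{k_1}}$.
Fix $n$, and let $M_k$ be the supremum of $(u_n-\delta)_+$ over $\overline\Omega_n\cap\overline B_{4r_k}$, or zero if this set is empty.

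The set $E_k$ has positive distance from $\overline\Omega_n$. So Lemma \ref{lem_pot}, with small $\epsilon$, gives after normalization a function $v_k$ such that $0\le v_k\le1$, $Lv_k=0$ in $\Omega_n\cap B_{4r_k}$, $v_k=0$ on $\partial B_{4r_k}$, and $v_k\ge c\abs{\mu_k}$ in $\overline B_{3r_k}$.
By comparison, $u_n-\delta\le M_k(1-v_k)$ in $\Omega_n\cap B_{4r_k}$. Thus
\[
M_{k+1}\le(1-c\abs{\mu_k})M_k,\qquad k\ge k_1,
\]
with $c$ independent of $n$. Iterating and letting $n\to\infty$, we get $\limsup_{x\to0}H_f(x)\le\delta$. The same applies to $-f$, so $0$ is regular.

(b) Lemma \ref{lem_pot} gives supersolutions $v_k\ge0$ in $B_{4r_k}$ with $v_k>1$ on $E_k$ and $\min_{\overline B_{3r_k}}v_k\lesssim\abs{\mu_k}$.
Let $f(x)=\abs x^2$, and extend $u_n$ by $f$ outside $\Omega_n$. Since $f$ is a subsolution, $f\le u_n\le u_{n+1}$.
Fix a large $k_1$ and any $m>k_1$. Take $n$ so large that $v_k\ge1$ on $\overline B_{r_k}\setminus\Omega_n$ for $k_1\le k<m$.

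Put $a=r_{k_1}^2$ and $U=\min(u_n/a,1)$. Let $H_k$ be the replacement of $U$ in $B_{r_k}$, so that $H_{k_1}=1$.
Comparison in $\Omega_n\cap B_{r_k}$ shows that $H_k-v_k\le u_n/a$ in $B_{r_k}$. Since also $H_k-v_k\le1$, we have $H_k-U\le v_k$ there.
Now $H_k-H_{k+1}$ is the replacement of $H_k-U$ in $B_{r_{k+1}}$. Lemma \ref{lem_rep}, applied to $v_k$, therefore yields $(H_k-H_{k+1})(0)\le C\abs{\mu_k}$. Consequently,
\[
\max_{\partial B_{r_m}}U\ge H_m(0)\ge1-C\sum_{k\ge k_1}\abs{\mu_k}\ge\frac12
\]
if $k_1$ is large enough. When $r_m^2<a/2$, the maximum is attained at a point of $\Omega_n$, and at this point $H_f\ge u_n\ge a/2$. Since $m$ is arbitrary and $f(0)=0$, the point $0$ is irregular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By the definition of capacity and Lemma \ref{lem_dual}, we have two alternatives for each $N\in\bR$.
\begin{enumerate}[leftmargin=*,label=(\Roman*)]
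\item If $\cS_N=\infty$, there are measures $\mu_k$ on $E_k$ with $P^N_{r_k}\mu_k\le1$ and $\sum\abs{\mu_k}=\infty$.
\item If $\cS_N<\infty$, there are measures $\mu_k$ on $\overline B_{r_k}$ and $\epsilon_k\in(0,r_k/4)$ with $P^N_{r_k,\epsilon_k}\mu_k\ge1$ on $E_k$ and $\sum\abs{\mu_k}<\infty$.
\end{enumerate}
In both cases the masses are bounded; in (I), this follows by evaluating the potential at $0$.

\medskip\noindent
\textbf{(Arbitrary operators)}
Let $L\in\cO_\omega$, and let $N$ be as in \eqref{eq_kernel}. If $\cS_N=\infty$, then (I) and Proposition \ref{prop_test}(a) show that $0$ is regular for $L$.
If $\cS_{-N}<\infty$, then (II) and Proposition \ref{prop_test}(b) show that it is irregular.
This proves the ``if'' part of (i) and the ``only if'' part of (ii), for both classes and without Condition \ref{cond2}.

\medskip\noindent
\textbf{(An operator for which the point is irregular)}
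Suppose that $\cS_N<\infty$ for some $N$. We may assume $N\ge1$. Apply Proposition \ref{prop_design} to the measures from (II).
For $x\in E_k$, the radii $s$ for which $(x,s)$ is $k$-heavy contribute at least $1/2$ to $P^N_{r_k,\epsilon_k}\mu_k(x)$.
For these radii and $k\ge k_0$, \eqref{eq_gain} shows that the kernel of $W^-$ satisfies
\[
K_{r_k}(x,s)\gtrsim(r_k/s)^{d-2}e^{N\Phi(s,4r_k)}.
\]
Hence $P^{W^-}_{r_k,\epsilon_k}\mu_k\gtrsim1$ on $E_k$. By Proposition \ref{prop_test}(b), $0$ is irregular for $L^-\in\cC_\omega$.

\medskip\noindent
\textbf{(An operator for which the point is regular)}
Suppose that $\cS_{-N}=\infty$ for some $N$, where again we may assume $N\ge1$. Take the measures from (I) for the index $-N$, and apply Proposition \ref{prop_design} with the parameter $N$.
Let $k\ge k_0$ and $x\in\overline B_{2r_k}$. By \eqref{eq_gain}, the heavy radii contribute at most $CP^{-N}_{r_k}\mu_k(x)\le C$ to $P^{W^+}_{r_k}\mu_k(x)$.
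By \eqref{eq_all} and the failure of \eqref{eq_heavy}, the other radii also contribute at most $C$.
By Proposition \ref{prop_test}(a), $0$ is regular for $L^+\in\cC_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Write $h_s(k)=r_k^{-s}\mathcal H^s_\infty(E_k)$. The implication (b)$\Rightarrow$(a) is trivial.

\medskip\noindent
(c)$\Rightarrow$(b). By Lemma \ref{lem_major}, an operator with VMO coefficients belongs to some $\cO_\omega$. Let $\delta=(s-d+2)/2$. Since $\omega(0+)=0$, \eqref{eq_kernel} gives $K_{r_k}(x,t)\lesssim(r_k/t)^{d-2+\delta}$ for large $k$.
Frostman's lemma provides measures $\mu_k$ on $E_k$ with $\mu_k(B_t(x))\le(t/r_k)^s$ and $\abs{\mu_k}\gtrsim h_s(k)$. Proposition \ref{prop_test}(a) applies.

\medskip\noindent
(a)$\Rightarrow$(c). Suppose that (c) fails, and let $s_m=d-2+1/m$. Choose integers $2\le k_1<k_2<\cdots$ with
\[
\sum_{k\ge k_m}\big(h_{s_m}(k)+2^{-k}\big)\le2^{-m}.
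\]
For $k_m\le k<k_{m+1}$, cover $E_k$ by finitely many balls $B_{t_i}(y_i)$ with $\sum_i(t_i/r_k)^{s_m}\le h_{s_m}(k)+2^{-k}$. In particular, $t_i\le r_k$.
Let $\delta_m\in(0,1/m)$ be smaller than all the radii used for these $k$. Lemma \ref{lem_major} gives a modulus $\omega$ satisfying Condition \ref{cond2} such that $\omega\ge1/m$ on $[\delta_m,1]$ for every $m$.

For this modulus, let $\mu$ be admissible in the definition of $\capacity_1(E_k,r_k)$. Restricting the integral $P^1_{r_k}\mu(y_i)$ to $(t_i,2t_i)$, we find that $\mu(B_{t_i}(y_i))\le C(d)(t_i/r_k)^{s_m}$.
Summing over $i$ and $k$ gives $\cS_1<\infty$. By Theorem \ref{thmB}(i), (a) fails.

\medskip\noindent
(c)$\Leftrightarrow$(d). For $1<p<2$, let $\gamma_p(k)$ be $r_k^{p-d}$ times the variational $p$-capacity of $E_k$ relative to $B_{2r_k}$.
By the theorems of Maz'ya \cite{Mazya70} and Kilpel\"ainen and Mal\'y \cite{KM94}, $0$ is regular for the $p$-Laplacian if and only if $\sum_k\gamma_p(k)^{1/(p-1)}=\infty$.
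The standard comparison between capacities and contents \cite[Chapter 5]{AH} gives
\[
h_\sigma(k)\lesssim\gamma_p(k)\lesssim h_{d-p}(k)\le1,\qquad\sigma>d-p .
\]
Since $1/(p-1)>1$, (d) implies (c) with $s=d-p$.
Conversely, assume (c). Fix $\sigma\in(d-2,s)$, and take $p<2$ so close to $2$ that $d-p<\sigma$ and $1/(p-1)\le s/\sigma$. Then
\[
h_s(k)\le h_\sigma(k)^{s/\sigma}\lesssim\gamma_p(k)^{1/(p-1)},
\]
and (d) follows.
\end{proof}

\begin{remark}
Remove from the unit disk the origin and the closed disks with centers $(\frac34r_k,0)$ and radii $r_ke^{-t_k}$, where $k\ge2$ and $t_k\ge2$.
By Wiener's test, the origin is regular for the Laplacian if and only if $\sum k/(k+t_k)=\infty$.
By Theorem \ref{thmA}, it is regular for all operators with continuous coefficients if and only if $\sum e^{-st_k}=\infty$ for some $s>0$.
The choice $t_k=k$ gives a planar counterpart of the examples in \cite{KY17}.
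\end{remark}

The last proof uses arrays of small holes near the critical size from homogenization theory \cite{CM97}. Such an array is spread evenly at large scales, so an adjoint weight cannot be small on it at those scales.

\begin{proof}[Proof of Theorem \ref{thmC}]
Write $\Lambda=\Phi(\delta,1)$ and $\rho=\delta^*$. By assumption, there is a sequence of values $\delta\to0$ along which $\Lambda\to\infty$ and $\Phi(\rho,\delta)=o(\Lambda)$.
Since $\omega(\delta^{1/2})\lesssim\omega(\delta^2)$, we also have $\Phi(\delta,\delta^{1/2})\lesssim\Phi(\delta^2,\delta)$. Hence
\begin{equation}\label{eq_bad}
\Phi(\rho,\delta^{1/2})=o(\Lambda)
\end{equation}
along this sequence. Put
\[
R=\int_\rho^\delta s^{1-d}\,ds,\qquad a=\big(Re^{\Lambda/2}\big)^{-1/d}.
\]
Then $R\simeq\delta^{-1}$ if $d=2$, and $R\simeq\delta^{-2(d-2)}$ if $d\ge3$. As $\Lambda=o(\log(1/\delta))$, we have $\rho=o(a)$ and, eventually, $a\le\delta^{1/2}$.

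For each $k\ge2$, let $r=r_k$ and choose $\delta<r$ from the sequence so small that $4\rho<a\le\delta^{1/2}<r/(100d)$ and
\begin{equation}\label{eq_choice}
e^{\Phi(r,1)-\Lambda/2}\le2^{-k},\qquad r^{-2}e^{k\Phi(\rho,a)-\Lambda/2}\le1 .
\end{equation}
This is possible by \eqref{eq_bad}. Let $Y_k=a\mathbb Z^d\cap B_{r/8}(\frac r2e_1)$, where $e_1$ is the first coordinate vector, and set
\[
F_k=\bigcup_{z\in Y_k}\overline B_\rho(z),\qquad\Omega=B_1\setminus\Big(\{0\}\cup\bigcup_{k\ge2}F_k\Big).
\]

\medskip\noindent
\textbf{(The series converges)}
Let $\mu$ be admissible for $\capacity_1(E_l,r_l)$. Then $\mu(\{0\})=0$, and $E_l$ meets $F_k$ only if $k\ge l-1$. Fix such a $k$, and use the parameters chosen for it.
For $z\in Y_k$, restricting the integral $P^1_{r_l}\mu(z)$ to $(\rho,\delta)$ gives
\[
r^{d-2}Re^{\Phi(\delta,r)}\mu(\overline B_\rho(z))\lesssim1 .
\]
Since $\#Y_k\lesssim r^dRe^{\Lambda/2}$, we get $\mu(F_k)\lesssim e^{\Lambda/2-\Phi(\delta,r)}\le2^{-k}$. Thus $\capacity_1(E_l,r_l)\lesssim2^{-l}$, and $\cS_1<\infty$.

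\medskip\noindent
\textbf{(The point is regular)}
Let $L\in\cO_\omega$, with $W$ and $N$ as in Lemma \ref{lem_avg}. Take $k\ge N$ so large that $N\omega_k\le1$.
Define $\mu_k$ by spreading the mass $W(B_a(z))/W(B_r)$ uniformly over $B_\rho(z)$, for each $z\in Y_k$. By doubling, $\abs{\mu_k}\simeq1$.

Let $x\in\overline B_{2r}$. For $s\ge a$, we have $\mu_k(B_s(x))\lesssim W(B_s(x))/W(B_r)$, and so $K_r(x,s)\mu_k(B_s(x))\lesssim(s/r)^2$. For $s<a$, Lemma \ref{lem_avg} gives
\[
K_r(x,s)\mu_k(B_s(x))\lesssim\frac{s^2\,W(B_a(x))}{r^2\,W(B_s(x))}\min\Big(1,\frac s\rho\Big)^d
\lesssim\frac{a^d}{r^2}\,s^{2-d}e^{N\Phi(s,a)}\min\Big(1,\frac s\rho\Big)^d .
\]
Here $e^{N\Phi(s,\rho)}\le\rho/s$ for $s<\rho$, and $\rho^{2-d}+\int_\rho^as^{1-d}\,ds\lesssim R$. Therefore, by \eqref{eq_choice},
\[
P^W_r\mu_k(x)\lesssim1+r^{-2}a^dR\,e^{N\Phi(\rho,a)}\le2 .
\]
Proposition \ref{prop_test}(a) shows that $0$ is regular for $L$.
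\end{proof}

\end{document}
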